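\documentclass{ws-ijmpd}
\usepackage[super,compress]{cite}
\usepackage{amsmath}
\begin{document}

\title{Satellites testing frame-dragging: Nodes and inclinations versus quadrupole tides}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In satellite tests of frame-dragging the diurnal and semidiurnal tides survive the combination of the nodes, and are computed, fitted or averaged mode by mode. We show that their whole quadrupole part can be cancelled identically. Within first-order orbit-averaged theory, we construct a combination of the node and inclination residuals of LARES 2, LAGEOS, LAGEOS 2 and LARES which retains the Lense--Thirring signal and is independent of all five components of the Earth's quadrupole, whatever their dependence on time. It preserves the cancellation of the zonal harmonics by the LARES 2--LAGEOS pair, and four is the least number of satellites for which both cancellations are possible. For equal white noise and a long time span $T$, its statistical error is less than five times that of the sum of the nodes and decreases as $T^{-1/2}$. For the same perturbations, no estimate based on the nodes alone has a worst-case error decreasing faster than $T^{-1/3}$. The results are analytical, and no ranging data are analysed.
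\end{abstract}

\ccode{PACS numbers: 04.20.-q, 04.80.Cc}

\section{Introduction}

According to General Relativity (GR), the rotation of the Earth drags the orbital plane of a satellite, by 30.7 mas/yr at the altitude of LAGEOS. The ratio $\mu$ of the observed to the predicted rate tests GR and constrains its extensions. The Newtonian precession is seven orders of magnitude larger, so the accuracy of $\mu$ depends on how well the Earth's gravity field and its variations are removed.

The reported accuracy went from 10\% with the two LAGEOS satellites\cite{CP} to 5\% and then 2\% with LARES.\cite{L2016,L2019} In 2026 about 0.2\% was reported for LARES 2 and LAGEOS.\cite{L2026} These experiments rely on Ciufolini's combinations of nodes,\cite{C1986,C1996} which remove even zonal harmonics. They remove the corresponding zonal tides too, but not the diurnal and semidiurnal ones.\cite{I2001} In the error budget drawn up for LARES 2, tides and non-zonal harmonics form one of five leading items, of about 0.1\% each\cite{budget} (for a criticism of that budget see Ref.~\refcite{I2023}).

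The surviving tides have been treated as a list of modes. Gurzadyan et al.\cite{G2017} computed 16 quadrupole modes for LARES in support of the 5\% test. The list was later extended to 110 modes, for LARES\cite{T1} and for LARES 2,\cite{T2} and the main residual signals are fitted at their known periods.\cite{L2019} Such a treatment does not cover omitted modes or modes whose amplitude and phase change, although tidal parameters are observed to vary in time.\cite{Meurers,Ray}

Here we replace the list of quadrupole modes by an identity which holds for all of them at once. The additional information comes from the inclinations, which respond to tides and not to frame-dragging. Their use for measuring individual tides is classical.\cite{LCB} The closest attempt known to us is that of Iorio,\cite{ELXIS} who combined the node and the inclination of one proposed polar satellite so as to cancel the $K_1$ mode, and found that frame-dragging was cancelled as well. We avoid this by using several satellites, with coefficients that follow the motion of their nodes. We first construct the combination, then show that it needs four satellites, and finally compare its accuracy with the limit for the nodes alone.

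\section{Residuals and tidal modes}

Let $a_j,e_j,I_j,\Omega_j$ be the semimajor axis, eccentricity, inclination and node of satellite $j$, and put $c_j=\cos I_j$, $s_j=\sin I_j$. Throughout, the orbits are neither polar nor equatorial, and the mean nodes move uniformly with distinct non-zero rates. This is the case for the satellites of Table 1.

\begin{table}[ht]
\tbl{Nominal orbits and the scale factors of Eq.~(\ref{k}) for $e_j=0$.}
{\begin{tabular}{clcccc}\hline
$j$ & Satellite & $a_j$ (km) & $I_j$ (deg) & $\dot\Omega_j$ (deg/day) & $k_j$\\\hline
1 & LARES 2 & 12270 & 70.16 & $-0.343$ & 1\\
2 & LAGEOS & 12270 & 109.84 & $+0.343$ & 1\\
3 & LAGEOS 2 & 12162 & 52.65 & $-0.632$ & 1.031\\
4 & LARES & 7820 & 69.50 & $-1.706$ & 4.839\\\hline
\end{tabular}}
\end{table}

The residuals $\delta\dot\Omega_j$, $\delta\dot I_j$ are the measured rates minus those given by a force model without frame-dragging, evaluated at the measured elements. The model rates thus contain the direct attraction of the Moon and the Sun, and the change of the oblateness precession caused by a change of inclination. Let $\bar U_j$ be the error in the Earth's potential, averaged over orbit $j$ with the field frozen at time $t$. For a circular orbit Lagrange's equations give\cite{Kaula}
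\begin{equation}\label{Lag}
\delta\dot\Omega_j=\mu\omega_j+\frac{1}{L_js_j}\frac{\partial\bar U_j}{\partial I_j},\qquad
\delta\dot I_j=-\frac{1}{L_js_j}\frac{\partial\bar U_j}{\partial\Omega_j},
\end{equation}
where $L_j$ is the orbital angular momentum per unit mass and $\omega_j$ is the Lense--Thirring rate of GR. All our results refer to this first-order averaged theory, which is also the one used for the tables of modes.\cite{G2017} It omits terms at multiples of the orbital frequency, and applies to fields which vary slowly over one revolution.

The mean of a spherical harmonic $Y_{lm}$ over a great circle with unit normal $\mathbf n$ is $P_l(0)Y_{lm}(\mathbf n)$. Hence odd degrees do not contribute to Eq.~(\ref{Lag}). A zonal harmonic of even degree $l$ leaves the inclination unchanged and adds to the node rate a term proportional to $a_j^{-l-3/2}P_l'(c_j)$. This term is odd in $c_j$, so it cancels in the sum of the nodes of a \emph{supplementary pair}, $a_1=a_2$, $I_1+I_2=\pi$.\cite{C1986}

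In a non-rotating frame, the most general quadrupole error is $\mathbf r\cdot\mathcal Q(t)\mathbf r/r^5$, with $\mathcal Q$ symmetric and traceless. It includes every degree-2 mode of the solid, ocean and atmospheric tides, with any Love numbers and phase lags, as well as non-tidal variations. Its mean over a Keplerian ellipse is
\begin{equation}
\bar U_j=-\frac{\mathbf n_j\cdot\mathcal Q\,\mathbf n_j}{2a_j^3(1-e_j^2)^{3/2}},\qquad
\mathbf n_j=(s_j\sin\Omega_j,\,-s_j\cos\Omega_j,\,c_j).
\end{equation}
This does not depend on the perigee, so for the quadrupole Eq.~(\ref{Lag}) holds at any eccentricity. Expanding the quadratic form, we can write
\begin{align}
\frac{\bar U_j}{L_j}=k_j\Big[&A_0\big(c_j^2-\tfrac13\big)+s_jc_j(A_1\cos\Omega_j+B_1\sin\Omega_j)\nonumber\\
&+\tfrac12s_j^2(A_2\cos2\Omega_j+B_2\sin2\Omega_j)\Big],
\end{align}
where
\begin{equation}\label{k}
k_j=(12270\ {\rm km}/a_j)^{7/2}(1-e_j^2)^{-2}.
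\end{equation}
The five coefficients are unknown functions of time, \emph{common to all satellites}. The zonal modes enter $A_0$, the diurnal ones $A_1,B_1$, and the semidiurnal ones $A_2,B_2$. Their effect is
\begin{align}
\delta\dot\Omega_j&=\mu\omega_j+k_j\Big[-2c_jA_0+\frac{\cos2I_j}{s_j}(A_1\cos\Omega_j+B_1\sin\Omega_j)\nonumber\\
&\hspace{22mm}+c_j(A_2\cos2\Omega_j+B_2\sin2\Omega_j)\Big],\label{node}\\
\delta\dot I_j&=k_j\big[c_j(A_1\sin\Omega_j-B_1\cos\Omega_j)+s_j(A_2\sin2\Omega_j-B_2\cos2\Omega_j)\big].\label{inc}
\end{align}
Below, a combination is said to cancel a harmonic if it does so for every time dependence of its coefficients.

\section{Cancellation of the quadrupole modes}

Take any combination of nodes $N=\sum_j\alpha_j\delta\dot\Omega_j$ such that
\begin{equation}\label{alpha}
\sum_j\alpha_jk_jc_j=0,\qquad \omega_N\equiv\sum_j\alpha_j\omega_j\neq0.
\end{equation}
These are the usual conditions that $J_2$ is removed and frame-dragging is kept. With $\mathbf x=(A_1,A_2,B_1,B_2)$, Eqs.~(\ref{node}) and (\ref{inc}) take the form
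\begin{equation}
N=\mu\omega_N+\zeta+\mathbf v\cdot\mathbf x,\qquad \delta\dot I_j=\mathbf m_j\cdot\mathbf x,
\end{equation}
where $\zeta(t)$ is what $N$ retains of the zonal harmonics of degree $l\ge4$, and
\begin{align}
\mathbf v&=\sum_j\alpha_jk_j\Big(\frac{\cos2I_j}{s_j}\cos\Omega_j,\ c_j\cos2\Omega_j,\ \frac{\cos2I_j}{s_j}\sin\Omega_j,\ c_j\sin2\Omega_j\Big),\nonumber\\
\mathbf m_j&=k_j\big(c_j\sin\Omega_j,\ s_j\sin2\Omega_j,\ -c_j\cos\Omega_j,\ -s_j\cos2\Omega_j\big).
\end{align}
These vectors depend only on the orbits. Let $M$ be the matrix with rows $\mathbf m_1,\dots,\mathbf m_4$, let $\Delta(t)=\det M$, and let $\delta\dot{\mathbf I}$ be the column of the four inclination residuals. Then
\begin{equation}\label{det}
\mathcal Z(t)\equiv\det\begin{pmatrix}N&\mathbf v\\ \delta\dot{\mathbf I}&M\end{pmatrix}=(\mu\omega_N+\zeta)\,\Delta(t).
\end{equation}
Indeed, subtracting from the first column the other four, multiplied by the components of $\mathbf x$, turns it into $(\mu\omega_N+\zeta,0,0,0,0)$.

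We must check that frame-dragging has not been cancelled too, i.e.\ that $\Delta$ does not vanish identically along the motion of the nodes. A constant invertible transformation of the columns turns row $j$ of $M$ into
\[
k_j\big(s_je^{2i\Omega_j},\ c_je^{i\Omega_j},\ c_je^{-i\Omega_j},\ s_je^{-2i\Omega_j}\big).
\]
So $\Delta(t)$ is a sum of 24 exponentials with non-zero coefficients and frequencies $\sum_j\nu_j\dot\Omega_j$, where $(\nu_j)$ runs over the permutations of $(2,1,-1,-2)$. The rates $\dot\Omega_j$ are distinct. By the rearrangement inequality the largest frequency therefore occurs once only, when the $\nu_j$ are ordered as the rates are, and its term cannot cancel. Thus $\Delta$ is a non-zero analytic function and its zeros are isolated. This gives the main result.

\emph{Over any time span $T>0$ the estimate}
\begin{equation}\label{est}
\hat\mu\equiv\frac{\int_0^T\Delta\,\mathcal Z\,dt}{\omega_N\int_0^T\Delta^2dt}
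=\mu+\frac{\int_0^T\Delta^2\zeta\,dt}{\omega_N\int_0^T\Delta^2dt}
\end{equation}
\emph{is well defined and cancels the entire quadrupole of the Earth. Its zonal error is a weighted mean of that of $N/\omega_N$. If $N$ is the sum of the nodes of a circular supplementary pair, then $\zeta=0$ and the zonal harmonics of all degrees are cancelled as well.}

The actual orbits of LARES 2 and LAGEOS miss being supplementary by about 4 km and $0.008^\circ$.\cite{I2023} The cancellation of the quadrupole is unaffected, provided that the actual elements are used in Eqs.~(\ref{alpha})--(\ref{det}).

The construction extends to any $K$ non-zonal harmonics $(l,m)$ of even degree, with the inclinations of $2K$ satellites. The transformed columns of $M$ are then proportional to $a_j^{-l-3/2}s_j^{-1}P_l^m(c_j)e^{\pm im\Omega_j}$. Expand $\Delta$ by Laplace's rule along the groups of columns with the same signed order $\pm m$. The largest frequency again occurs once. Up to a non-zero factor, its coefficient is a product of minors $\det[a_j^{-l}P_l^m(c_j)]$, one for each group. For fixed $m$ the functions $a^{-l}P_l^m(\cos I)$ are analytic and linearly independent, so these minors are non-zero for almost all orbits. For example, eight generic orbits cancel the orders $m=1,2$ at both degrees 2 and 4.

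\section{LARES 2 and LAGEOS: the number of satellites}

From now on the orbits are circular and satellites 1 and 2 form a supplementary pair, with $k_1=k_2=1$. Put $c=c_1$, $s=s_1$, $h=\cos2I_1$, $\omega=\omega_1$. The sum $\Omega_1+\Omega_2$ of the mean nodes is constant, so we can choose a fixed origin of longitudes such that $\Omega_1=\chi$ and $\Omega_2=\pi-\chi$. Define
\begin{equation}
X=\tfrac s2(\delta\dot\Omega_1+\delta\dot\Omega_2),\quad
Y_\pm=\tfrac12(\delta\dot I_1\pm\delta\dot I_2),\quad
Y_j=\delta\dot I_j/k_j\quad(j=3,4),
\end{equation}
and the two-component vectors $A=(A_1,A_2)$, $B=(B_1,B_2)$,
\begin{gather}
b=(h,\,2sc\cos\chi),\quad p=(c,\,2s\cos\chi),\quad q=(c\cos\chi,\,s\cos2\chi),\nonumber\\
p_j=(c_j\sin\Omega_j,\,s_j\sin2\Omega_j),\quad q_j=(c_j\cos\Omega_j,\,s_j\cos2\Omega_j).
\end{gather}
Equations (\ref{node}) and (\ref{inc}) become
\begin{gather}
X=s\omega\mu+\sin\chi\;b\cdot B,\qquad Y_+=-q\cdot B,\nonumber\\
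Y_-=\sin\chi\;p\cdot A,\qquad Y_j=p_j\cdot A-q_j\cdot B,\label{sys}
\end{gather}
and no zonal harmonic enters them. With $[x,y]=x_1y_2-x_2y_1$, put
\begin{gather}
F_j=[p,p_j]=2\sin\Omega_j\,(cs_j\cos\Omega_j-sc_j\cos\chi),\qquad H_j=[q,q_j],\nonumber\\
r=F_3q_4-F_4q_3,\qquad D=[q,r]=F_3H_4-F_4H_3,\label{D}
\end{gather}
and note that $[b,q]=-s(c^2+s^2\cos2\chi)$. Any three plane vectors satisfy $[x,y]z+[y,z]x+[z,x]y=0$. Applied to $p_3,p_4,p$, this eliminates $A$:
\begin{equation}
S\equiv[p_3,p_4]\,Y_-+\sin\chi\,(F_3Y_4-F_4Y_3)=-\sin\chi\;r\cdot B.
\end{equation}
Applied to $q,r,b$, it eliminates $B$:
\begin{equation}\label{Z}
Z\equiv DX-\sin\chi\,[r,b]\,Y_+-[b,q]\,S=s\omega\mu\,D.
\end{equation}
This is Eq.~(\ref{det}) written out. The determinant of the four inclination equations in (\ref{sys}) is $\pm D\sin\chi$, so $D$ has isolated zeros, like $\Delta$. Any weight $g(t)$ with $\int gD\,dt\ne0$ gives an estimate
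\begin{equation}\label{g}
\hat\mu_g=\frac{\int_0^TgZ\,dt}{s\omega\int_0^TgD\,dt}
\end{equation}
with the same cancellations.

\emph{Four satellites are necessary: with three or fewer, every linear combination of node and inclination residuals which cancels the quadrupole and all zonal harmonics also cancels frame-dragging.}

For the proof we first show that supplementary pairs are the only way to cancel all zonal harmonics. Suppose that some orbits have distinct pairs $(a_j,|c_j|)$ and that
\begin{equation}\label{zonal}
\sum_j\alpha_ja_j^{-l-3/2}P_l'(c_j)=0\qquad\text{for all even } l\ge2.
\end{equation}
We claim that all $\alpha_j=0$. The generating function of the Legendre polynomials gives, for $|z|<1$,
\[
\Psi(u,z)\equiv\sum_{l\ \rm even}P_l'(u)z^l=\frac z2\Big[(1-2uz+z^2)^{-3/2}-(1+2uz+z^2)^{-3/2}\Big].
\]
If the claim fails, let $n$ label a lowest orbit with $\alpha_n\ne0$. Then $\sum_j\alpha_ja_j^{-3/2}\Psi(c_j,z/a_j)=0$ for $|z|<a_n$, the sum being over $\alpha_j\neq0$. Term $j$ is singular only at $z=\pm a_je^{\pm iI_j}$. As $z$ tends radially to $a_ne^{iI_n}$, term $n$ diverges, because $c_n\neq0$, while the others stay bounded. This contradiction proves the claim.

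Now consider $\int\sum_j(\alpha_j\delta\dot\Omega_j+\beta_j\delta\dot I_j)\,dt$ for any three satellites, with integrable time-dependent weights. Since the perturbations are arbitrary functions of time, they must cancel at almost every instant. By the claim, all $\alpha_j$ vanish unless two orbits have the same $(a_j,|c_j|)$. As the nodal rates are distinct, these two form a supplementary pair and the third has a different $(a_j,|c_j|)$. The claim then gives $\alpha_1=\alpha_2$, $\alpha_3=0$. The integrand is thus of the form $\alpha X+\beta_+Y_++\beta_-Y_-+\beta Y_3$, and Eq.~(\ref{sys}) requires
\begin{equation}
\beta_-\sin\chi\;p+\beta p_3=0,\qquad \alpha\sin\chi\;b-\beta_+q-\beta q_3=0.
\end{equation}
The first condition implies $\beta F_3=0$. By Eq.~(\ref{D}), $F_3$ has isolated zeros, because $\dot\Omega_3\neq0,\pm\dot\chi$. So $\beta=0$ almost everywhere. The second condition now implies $\alpha\sin\chi\,[b,q]=0$, so $\alpha=0$ almost everywhere, and no frame-dragging signal is left. For two satellites the argument is the same, with $\beta=0$ from the start.

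The pair alone can still cancel all the \emph{diurnal} quadrupole modes, including $K_1$, together with all zonal harmonics. From Eq.~(\ref{sys}),
\begin{equation}\label{pair}
c\cos\chi\;X+h\sin\chi\;Y_+=s\omega\mu\,c\cos\chi-\sin\chi\,[b,q]\,B_2.
\end{equation}

\section{Modes of higher degree}

The ocean tides also contain non-zonal harmonics of degree $l\ge4$, which do contribute to $Z$. Modes of known frequency can be removed from $Z$, as they are from the nodes.

Freeze an arbitrary Newtonian field, and let $f(\Omega)$ and $w(\Omega)$ be the node and inclination rates which it produces on the orbit $(a_1,I_1,\Omega)$. The orbit of satellite 2 is the circle $(a_1,I_1,-\chi)$ traversed backwards. It experiences the same mean torque and has the opposite angular momentum, as in the proposal of van Patten and Everitt.\cite{vPE} Its rates are therefore $-f(-\chi)$ and $w(-\chi)$, and the field contributes
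\begin{equation}
\tfrac s2\,[f(\chi)-f(-\chi)]\ \text{ to } X,\qquad \tfrac12\,[w(\chi)\pm w(-\chi)]\ \text{ to } Y_\pm.
\end{equation}
Its contributions to $Y_3,Y_4$ do not depend on $\chi$, and $b,p,q,r$ are even in $\chi$. Hence \emph{the response of $Z$ to any Newtonian field is odd in $\chi$}. Being $2\pi$-periodic, it vanishes whenever $\sin\chi=0$, which happens every 525 days.

Suppose that the time span contains such an instant $t_0$, with $D(t_0)\ne0$. The latter holds for almost all values of $\Omega_3(t_0),\Omega_4(t_0)$. Take any finite list of tidal modes of given orders and frequencies. Each one perturbs each residual by a sinusoid of known frequency, however many degrees it contains. The possible responses of $Z$ therefore form a finite-dimensional space of continuous functions, all vanishing at $t_0$, and $D$ does not belong to it. Let $\Pi$ be the orthogonal projection on this space in $L^2(0,T)$, and set $g=D-\Pi D$. Then $\int gD\,dt=\int g^2dt>0$, and \emph{the estimate (\ref{g}) is also free of all the listed modes, at all degrees}.

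\section{Frame-dragging accuracy: four satellites versus the nodes alone}

To compare the methods, let $s_j\delta\dot\Omega_j$ and $\delta\dot I_j$, the two components of the velocity of $\mathbf n_j$, carry independent Gaussian white noise. We take the same level for all of them, such that a mean over a time $T$ has variance $\sigma^2/T$. Without tides, the mean of the sum of the nodes would give $\mu$ with the standard deviation
\begin{equation}
\sigma_0=\frac{\sigma}{s\omega\sqrt{2T}}.
\end{equation}

\subsection{The nodes alone}

Let $T$ be a whole number of nodal periods of the pair. A constant error in $K_1$ is a constant $(A_1,B_1)$, which averages out of $X$. A modulated error $B_1=\varepsilon\sin\chi$ does not: by Eq.~(\ref{sys}) it shifts $\mu$ by $h\varepsilon/(2s\omega)$, however long $T$ is. The shift reaches 0.2\% at $\varepsilon=0.15$ mas/yr. For comparison, the $K_1$ mode moves the node of LARES by 1684 mas with a period of 211 days,\cite{G2017} which by Eq.~(\ref{node}) corresponds to $(A_1^2+B_1^2)^{1/2}=4.7\times10^3$ mas/yr. A modulation of $3\times10^{-5}$ of $K_1$, at this period and phase, would thus equal the whole present uncertainty. We do not claim that such a modulation is present. Its contribution to Eqs.~(\ref{Z}) and (\ref{pair}) is zero.

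No other processing of the nodes removes the difficulty entirely. \emph{Suppose that the zonal field is unknown and that $B_1$ is known only to satisfy $|B_1(t)|\le\varepsilon$. For every estimate, linear or not, based on the four node series, there are a value of $\mu$ and an admissible field for which}
\begin{equation}\label{lower}
|\hat\mu-\mu|\ge\frac12\left(\frac{|h|\varepsilon}{s\omega}\,\sigma_0^2\right)^{1/3}\propto T^{-1/3}
\end{equation}
\emph{with probability greater than} 0.3.

We use Le Cam's two-point argument.\cite{Tsy} Fix $d>0$ and put $y=h\sin\chi$. Compare the value $\mu$, without perturbations, with the value $\mu+d/(s\omega)$, accompanied by
\[
B_1=-\frac{d\,y}{\max(y^2,\,d^2/\varepsilon^2)},\qquad |B_1|\le\varepsilon.
\]
By the claim following Eq.~(\ref{zonal}), a zonal field can give any values to $\delta\dot\Omega_1-\delta\dot\Omega_2$, $\delta\dot\Omega_3$ and $\delta\dot\Omega_4$. We choose it in the second case so that these three signals are the same as in the first. The signals in $X$ differ by $d+yB_1$. This vanishes for $|y|\ge d/\varepsilon$ and lies between 0 and $d$ for the rest of the time, which is at most a fraction $d/(|h|\varepsilon)$ of $T$. The squared distance between the two signals, in units of the noise, is therefore at most $2Td^3/(\sigma^2|h|\varepsilon)$. Choose $d$ so that this equals 1. By the Neyman--Pearson lemma, any test between the two cases then fails in one of them with probability at least that of a standard normal variable exceeding $1/2$, namely 0.308. The test which picks the value nearer to $\hat\mu$ fails only if the error is at least $d/(2s\omega)$, which is the right side of Eq.~(\ref{lower}).

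\subsection{The four-satellite combination}

The noises in $X,Y_\pm,Y_3,Y_4$ are independent. The noise variance of $Z$ is that of $X$ multiplied by
\begin{equation}
\Gamma=D^2+\sin^2\!\chi\,[r,b]^2+[b,q]^2\Big\{[p_3,p_4]^2+2\sin^2\!\chi\Big(\frac{F_4^2}{k_3^2}+\frac{F_3^2}{k_4^2}\Big)\Big\}.
\end{equation}
We take the least-squares weight $g=D/\Gamma$. Every residual then enters $gZ$ with a bounded coefficient, and
\begin{equation}
{\rm Var}\,\hat\mu_g=\frac{\sigma_0^2}{\eta_T},\qquad \eta_T=\frac1T\int_0^T\frac{D^2}{\Gamma}\,dt.
\end{equation}
Assume that $\dot\chi,\dot\Omega_3,\dot\Omega_4$ are rationally independent. As a function of the three angles, $D^2/\Gamma$ lies in $[0,1]$ and is continuous almost everywhere. By Weyl's equidistribution theorem, $\eta_T$ tends to its mean $\eta$ over the angles. We now bound $\eta$ from below.

Let $\langle\cdot\rangle$ denote the mean over $\Omega_3,\Omega_4$ at fixed $\chi$. The functions $F_j$ and $H_j$ have the form $F=u_1\sin\Omega+u_2\sin2\Omega$ and $H=v_1\cos\Omega+v_2\cos2\Omega$, for which
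\begin{align*}
\langle F^4\rangle&=\tfrac38(u_1^4+u_2^4)+\tfrac32u_1^2u_2^2\le\tfrac94\langle F^2\rangle^2,\\
\langle F^2H^2\rangle&=\tfrac18(u_1^2v_1^2+u_2^2v_2^2)+\tfrac14(u_1^2v_2^2+u_2^2v_1^2)\le\langle F^2\rangle\langle H^2\rangle,
\end{align*}
and likewise $\langle H^4\rangle\le\frac94\langle H^2\rangle^2$. Terms odd in $F$ have zero mean. With $\xi_1=\langle F_3^2\rangle\langle H_4^2\rangle$ and $\xi_2=\langle F_4^2\rangle\langle H_3^2\rangle$, Eq.~(\ref{D}) gives
\[
\langle D^2\rangle=\xi_1+\xi_2,\qquad
\langle D^4\rangle\le\tfrac{81}{16}(\xi_1^2+\xi_2^2)+6\xi_1\xi_2\le\tfrac{81}{16}\langle D^2\rangle^2.
\]
Put $W=\langle D^2\rangle$ and $V=\langle\Gamma\rangle$. The Cauchy--Schwarz and H\"older inequalities give
\[
\Big\langle\frac{D^2}{\Gamma}\Big\rangle\ge\frac{\langle|D|\rangle^2}{V}\ge\frac{W^3}{\langle D^4\rangle V}\ge\frac{16}{81}\,\frac WV .
\]
Denoting the mean over $\chi$ by a bar and using Cauchy--Schwarz once more, we obtain
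\begin{equation}\label{eta}
\eta\ge\frac{16}{81}\,\frac{(\overline W)^2}{\overline{WV}}.
\end{equation}

The means are elementary. For a vector $x$ depending only on $\chi$,
\begin{gather*}
\langle[x,p_j]^2\rangle=\langle[x,q_j]^2\rangle=E_j(x)\equiv\tfrac12(s_j^2x_1^2+c_j^2x_2^2),\\
\langle[x,r]^2\rangle=E(x)\equiv E_3(p)E_4(x)+E_4(p)E_3(x).
\end{gather*}
Hence $W=E(q)$ and
\begin{align}
V={}&E(q)+\sin^2\!\chi\,E(b)\nonumber\\
&+[b,q]^2\Big\{\frac{c_3^2s_4^2+s_3^2c_4^2}{4}+2\sin^2\!\chi\Big(\frac{E_4(p)}{k_3^2}+\frac{E_3(p)}{k_4^2}\Big)\Big\}.
\end{align}
These are polynomials in $\cos2\chi$ of degrees 3 and 4, so $WV$ has degree 7. The mean of such a polynomial equals exactly its mean over eight equidistant values of $2\chi$. By symmetry these reduce to the five values in Table 2.

\begin{table}[ht]
\tbl{The polynomials $W$ and $V$ for the orbits of Table 1.}
{\begin{tabular}{cccc}\hline
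$\chi$ (deg) & Weight & $W$ & $V$\\\hline
0 & 1/8 & 0.1254 & 0.2139\\
22.5 & 1/4 & 0.0681 & 0.1849\\
45 & 1/4 & 0.0120 & 0.0823\\
67.5 & 1/4 & 0.0117 & 0.1110\\
90 & 1/8 & 0.0102 & 0.1330\\\hline
\end{tabular}}
\end{table}

The table gives $\overline W>0.0398$ and $\overline{WV}<0.0073$, so $\eta>0.042$ by Eq.~(\ref{eta}). Thus, \emph{for any quadrupole and zonal perturbations the estimate with $g=D/\Gamma$ is unbiased, and for all sufficiently large $T$}
\begin{equation}\label{upper}
\sqrt{{\rm Var}\,\hat\mu_g}<5\,\sigma_0\propto T^{-1/2}.
\end{equation}
In contrast with Eq.~(\ref{lower}), the size of the perturbations does not appear. The factor 5 is only an upper bound. For the two-satellite combination (\ref{pair}), over whole nodal periods, the corresponding quantity is known exactly:
\begin{equation}
\eta=\frac1{2\pi}\int_0^{2\pi}\frac{c^2\cos^2\chi\;d\chi}{c^2\cos^2\chi+h^2\sin^2\chi}=\frac{|c|}{|c|+|h|}=0.306.
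\end{equation}
The diurnal quadrupole modes are then cancelled with a statistical error of $1.81\,\sigma_0$.

The weight $D/\Gamma$ has two further properties in the limit of large $T$, again by equidistribution. First, it is even in $\chi$. By Sec.~5, any field constant in the non-rotating frame then averages out, including the long-period parts of $K_1$ and $K_2$ at all degrees. Second, the coefficients of $Y_+,Y_3,Y_4$ in $gZ$ are odd in $\chi$, and that of $Y_-$ is odd under $(\Omega_3,\Omega_4)\to(-\Omega_3,-\Omega_4)$. Constant drifts of the inclinations, such as the secular parts of thermal thrust and drag, therefore average out too.

\section{Conclusions}

The quadrupole tides need not be known in order to measure frame-dragging. The combination (\ref{det}), formed from four satellites already in orbit, cancels the 16 modes of Ref.~\refcite{G2017}, the quadrupole modes of the later tables,\cite{T1,T2} and every quadrupole variation which such tables leave out. It keeps the cancellation of the zonal harmonics on which the LARES 2 experiment rests, and fewer satellites cannot do both. For these perturbations and white noise, the worst-case error decreases as $T^{-1/2}$, whereas the nodes alone allow $T^{-1/3}$ at best.

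This improves the observable and is not a new measurement: the most accurate reported value of $\mu$ remains that of Ref.~\refcite{L2026}. The four-satellite combination does not remove non-zonal harmonics of degree $l\ge4$ with unknown time dependence, non-gravitational forces in general, or errors of the measured elements and of the reference frame. Some of these now enter through the inclinations as well. Also, the bound (\ref{upper}) assumes equal white noise and does not include the cost of the projection of Sec.~5. Whether the total uncertainty falls below 0.2\% must therefore be decided from the ranging data.

A first application needs only the existing series of LARES 2 and LAGEOS. Comparing the value of $\mu$ from Eq.~(\ref{pair}) with that from the sum of the nodes would check the diurnal quadrupole contribution to the present test, with no assumption about its spectrum.

\end{document}
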